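# Counting problems encoded by the $c_2$ invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for every prime $p$, deciding whether the $c_2$ invariant of a Feynman graph vanishes at $p$ is $\mathrm{Mod}_p\mathrm P$-complete. This holds for primitive log-divergent graphs of maximum degree at most five, and it extends to prime powers. The same construction shows that every finite sequence of residues is an initial segment of the $c_2$ invariant of such a graph. The case of maximum degree four is left open.

## Introduction

The $c_2$ invariant was introduced by Schnetz [14] and developed by Brown and Schnetz [2]. It assigns to a graph $G$ and a prime power $q$ a residue modulo $q$, read off from the number of $\mathbb F_q$-points on the graph hypersurface. Its interest is greatest for primitive log-divergent graphs, for which it is expected to reflect the arithmetic of the Feynman period.

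Much work has gone into computing it. Denominator reduction and its refinements have produced large tables [3, 16]. Transfer matrices treat recursive families at a fixed prime [6, 19], and Panzer and Yeats [13] obtain the invariant from a recurrence of Martin type. None of these methods is known to take polynomial time in general, even for $p=2$, and we know of no earlier lower bound. The universality theorem of Belkale and Brosnan [1] does not give one. It inverts $q$, and so loses the coefficient that defines $c_2$.

The main purpose of this paper is to determine the complexity of the invariant at each fixed prime. Theorem 2.2.1 converts a Boolean formula into a primitive log-divergent graph whose $c_2$ invariant is minus the number of solutions, at any prescribed finite set of primes. Completeness for $\mathrm{Mod}_p\mathrm P$ follows in Corollary 2.2.3.

The theorem also bears on the values that the invariant can take. Few sequences occur for small graphs [3], but calculations with circulant graphs led Yeats [20] to suggest that every finite sequence occurs as an initial segment. Corollary 2.2.2 proves this for primitive log-divergent graphs of maximum degree at most five. Her calculations concern $\phi^4$ theory, where the maximum degree is four. We prove neither corollary under that restriction.

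## Feynman graphs and gadgets

It may help to describe the construction informally. Modulo $p$, a Feynman integral in position space can be replaced by the extraction of one coefficient from a product of quadratic forms. There is a four-dimensional variable for each vertex and a quadratic form for each edge. Position space versions of $c_2$ appear in [4, 7].

We single out a vertex $o$ as the origin, and call a vertex *grounded* if it is joined to $o$. A chain of grounded vertices can be integrated out without changing the answer, as in the double triangle reduction of [2]. Our graphs will expand into sums of such chains, one for each solution of the formula.

The difficulty is to produce the sums. For this we need a subgraph with two ends that behaves like "ground the left end" plus "ground the right end". We call it a *switch*. Subgraphs with three terminals, which are analogues of Schnetz's graphical functions [15], act on a vector space of dimension $p$, and we obtain a switch by studying the groups that they generate. The rest is a reduction by gadgets in the manner of Valiant [17].

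## 1. The $c_2$ invariant

### 1.1 Graph polynomials

All graphs are finite and simple, except for contractions that occur inside proofs.

**Definition 1.1.1.** A graph $G$ with $n\ge4$ vertices is *primitive log-divergent*, or *primitive* for short, if it has $2n-2$ edges and every proper subgraph with $m\ge2$ vertices has at most $2m-3$ edges.

A primitive graph is connected, and its minimum degree is exactly $3$. Primitivity can be tested in polynomial time [12].

**Definition 1.1.2.** Let
$$\Psi_G=\sum_T\prod_{e\notin T}\alpha_e,$$
where $T$ runs over the spanning trees of $G$. Write $[f]_q$ for the number of zeros of a polynomial $f$ over $\mathbb F_q$. If $G$ is connected and has at least three vertices, then $q^2$ divides $[\Psi_G]_q$ [14], and we define
$$c_2^{(q)}(G)=[\Psi_G]_q/q^2 \bmod q.$$

A *marking* of $G$ is a vertex $n_0$ of degree $3$, together with an ordering $(o,u,v)$ of its neighbours. Given a marking, put $H=G-n_0$ and
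$$\Phi=\sum_F\prod_{e\in E(H)\setminus F}\alpha_e.$$
Here $F$ runs over the spanning forests of $H$ with two trees, one containing $o$ and the other containing $u$ and $v$. The next result is due to Brown and Schnetz; the form stated here is also used in [13, 19].

**Theorem 1.1.3 ([2]).** *If $G$ is primitive and marked, then $c_2^{(q)}(G)\equiv-[\Psi_H\Phi]_q \pmod q$.* ∎

For a prime $p$, let $\kappa_p\in\mathbb F_p$ be the coefficient of $\prod_e\alpha_e^{p-1}$ in $(\Psi_H\Phi)^{p-1}$. The following consequence is known (compare [8, 19]).

**Lemma 1.1.4.** *If $G$ is primitive and marked and $q=p^s$, then $c_2^{(q)}(G)\equiv-\kappa_p^{\,s}\pmod p$.*

*Proof.* The polynomial $f=\Psi_H\Phi$ is homogeneous of degree $M$ in $M$ variables, where $M=2n-5$ is odd. Summing $1-f^{q-1}$ over $\mathbb F_q^M$ shows that $[f]_q$ is congruent modulo $p$ to the coefficient of $\prod\alpha_e^{q-1}$ in $f^{q-1}$.

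Write $f^{q-1}=f^{p-1}(f^{q/p-1})^p$. A monomial of $f^{p-1}$ that contributes has all its exponents congruent to $-1$ modulo $p$. By degree, they all equal $p-1$. Induction on $s$ shows that the coefficient is $\kappa_p^s$. ∎

### 1.2 Truncated polynomials

Fix a prime $p$ and put $r=p-1$. Note that $(-1)^r=1$ in $\mathbb F_p$.

From now on, each vertex $x$ also denotes a vector of four indeterminates $(a(x),b(x),c(x),d(x))$. We work over $\mathbb F_p$, modulo the $p$-th powers of all these indeterminates. Put
$$Q(x)=a(x)d(x)-b(x)c(x),\qquad \langle x,y\rangle=Q(x+y)-Q(x)-Q(y).$$
We then have
$$Q(x)^p=0,\qquad \langle x,y\rangle^p=0. \tag{1}$$
In particular, in a product containing the factor $Q(x)^r$, we may delete $Q(x)$ wherever it occurs as a summand in another factor.

**Definition 1.2.1.** We write $\int_x f$ for the coefficient of $(a(x)b(x)c(x)d(x))^r$ in $f$. The same notation is used for several vertices at once, and for other sets of variables.

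Only terms of degree $4r$ in $x$ contribute to $\int_x$, and $\int_x$ is invariant under translation of $x$ by a linear combination of other vertices. We also need Glynn's identity [9]: for a square matrix $A$ over a commutative $\mathbb F_p$-algebra,
$$\int_z\prod_j\Big(\sum_i z_iA_{ij}\Big)^r=(\det A)^r. \tag{2}$$
Thus a linear change of variables multiplies an integral by the $r$-th power of its determinant.

### 1.3 Position space

**Definition 1.3.1.** For a marked graph $G$, set $o=0$ and define
$$I_p(G)=\int b(u)^r\,c(v)^r\prod_{xy\in E(H)}Q(x-y)^r.$$
The integral is over all vertices of $H$ other than $o$.

Part (ii) below is a version of the vanishing of $c_2$ for graphs with subdivergences [4].

**Proposition 1.3.2.** *Let $G$ be a marked graph.*

(i) *If $G$ is primitive, then $c_2^{(p)}(G)=-I_p(G)$.*

(ii) *If $G$ is not primitive, then $I_p(G)=0$.*

*Proof.* By degree, $I_p(G)=0$ unless $G$ has $2n-2$ edges. So we assume that $H$ has $m$ vertices and $2m-3$ edges, and we first prove that $I_p(G)=\kappa_p$.

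Let $K_H=\sum_T\prod_{e\in T}t_e$ and $F_H=\sum_F\prod_{e\in F}t_e$, summed over the trees and forests defining $\Psi_H$ and $\Phi$. Then $\kappa_p$ is the coefficient of $\prod t_e^r$ in $(K_HF_H)^r$. By the all minors matrix-tree theorem [5], $K_H$ is the determinant of the weighted Laplacian with row and column $o$ removed. Up to sign, $F_H$ is its minor with rows $o,u$ and columns $o,v$ removed.

Both matrices have the form $A=\sum_e t_e\ell_e\ell_e'^{\,T}$. Suppose that $A$ has size $s$, and that $0\le k_e\le r$ and $\sum k_e=sr$. Then
$$\Big[\prod_e t_e^{k_e}\Big](\det A)^r=\frac{(r!)^s}{\prod_e k_e!}\ \int_z\prod_e\ell_e(z)^{k_e}\ \int_w\prod_e\ell'_e(w)^{k_e}. \tag{3}$$
To see this, apply (2) and put $\sigma_e=t_e\ell_e(z)$. The coefficient of $\prod\sigma_e^{k_e}$ in $\prod_j(\sum_e\sigma_e\ell'_{ej})^r$ is
$$\frac{(r!)^s}{\prod_e k_e!}\int_w\prod_e\ell'_e(w)^{k_e},$$
as one sees by expanding $\exp(\sum_{e,j}\sigma_e\ell'_{ej}w_j)$ over $\mathbb Q$ in two ways. All the factorials are prime to $p$.

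Apply (3) to $K_H$ with exponents $k_e$ and variables $a,d$. Apply it to $F_H$ with exponents $r-k_e$ and variables $b,c$. The two sizes add up to $2m-3$, so there is one factor $r!$ for each edge. Summing over $(k_e)$ by the binomial theorem gives
$$\kappa_p=\int\prod_{xy\in E(H)}\big(a(x-y)d(x-y)+b(x-y)c(x-y)\big)^r,$$
in which $o=0$ and $b(u)=c(v)=0$. Changing the sign of every $b$ has no effect on the integral. Setting $b(u)=c(v)=0$ is the same as multiplying by $b(u)^rc(v)^r$ and integrating over those two variables. Hence $\kappa_p=I_p(G)$, and (i) follows from Lemma 1.1.4.

For (ii), there is a proper subset $U$ of the vertices, with $|U|\ge2$, that spans at least $2|U|-2$ edges. If $U$ contains $n_0$ and at most two of its neighbours, we may remove $n_0$ from $U$. This leaves two cases.

Suppose that $n_0\notin U$, and let $\gamma$ be the subgraph induced on $U$. Each of $K_H$ and $F_H$ has degree at most $|U|-1$ in the edges of $\gamma$. Only the parts of exactly that degree can contribute to $\kappa_p$, and both are divisible by $K_\gamma$.

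Otherwise $U'=U\setminus\{n_0\}$ contains $o,u,v$ and spans at least $2|U'|-3$ edges. In those edges, $K_H$ and $F_H$ have degrees at most $|U'|-1$ and $|U'|-2$. Again only the parts of exactly those degrees can contribute. Both are divisible by $K_{H/U'}$, where $H/U'$ is obtained by contracting $U'$ to a point.

In each case the relevant part of $(K_HF_H)^r$ is divisible by the $2r$-th power of a polynomial with no constant term. Since $2r\ge p$, it lies in the ideal generated by the $t_e^p$. Therefore $\kappa_p=0$. ∎

## 2. Counting with the $c_2$ invariant

### 2.1 Formulas

**Definition 2.1.1.** A *formula* $\varphi$ is a nonempty list of triples of Boolean variables, called clauses. Its variables are those that occur in the list. A *solution* is an assignment making exactly one entry of each clause true, and $\#\varphi$ is the number of solutions.

There is a polynomial time reduction from satisfiability to this problem that preserves the number of solutions [10]. In particular, every positive integer is of the form $\#\varphi$.

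The class $\mathrm{Mod}_p\mathrm P$ consists of the languages $\{w: f(w)\not\equiv0 \bmod p\}$ with $f\in\#\mathrm P$. By the reduction just mentioned, deciding whether $\#\varphi\not\equiv0\pmod p$ is complete for this class under many-one reductions.

### 2.2 The main result

We can now state the theorem. Its proof occupies §§3 and 4.

**Theorem 2.2.1.** *Let $P$ be a finite set of primes. There is a polynomial time algorithm that takes a formula $\varphi$ and does one of the following.*

(i) *It reports, correctly, that every $p\in P$ divides $\#\varphi$.*

(ii) *It outputs a primitive graph $G$ of maximum degree at most $5$ such that*
$$c_2^{(p)}(G)\equiv-\#\varphi\pmod p\qquad\text{for all }p\in P.$$

**Corollary 2.2.2.** *Let $P$ be a finite set of primes, and choose $\gamma_p\in\mathbb F_p$ for each $p\in P$. There is a primitive graph $G$ of maximum degree at most $5$ with $c_2^{(p)}(G)=\gamma_p$ for all $p\in P$.*

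*Proof.* By adding a prime to $P$, we may assume that some $\gamma_p$ is nonzero. Choose $\varphi$ with $\#\varphi\equiv-\gamma_p\pmod p$ for all $p\in P$. Alternative (i) of the theorem is then impossible. ∎

**Corollary 2.2.3.** *Fix a power $q$ of a prime $p$. Deciding whether $c_2^{(q)}(G)\not\equiv0\pmod p$, for a primitive graph $G$ of maximum degree at most $5$, is $\mathrm{Mod}_p\mathrm P$-complete under many-one reductions.*

*Proof.* The polynomials $\Psi_H$ and $\Phi$ can be evaluated by determinants, so $[\Psi_H\Phi]_q$ is a $\#\mathrm P$ function. Membership follows from Theorem 1.1.3.

For hardness, Lemma 1.1.4 allows us to assume that $q=p$. Run the algorithm of Theorem 2.2.1 with $P=\{p\}$. In case (i), output a fixed graph with $c_2^{(p)}=0$, which exists by Corollary 2.2.2. ∎

**Remark 2.2.4.** It follows that computing $[\Psi_G]_q$ modulo $q^3$ is $\mathrm{Mod}_p\mathrm P$-hard, although its residue modulo $q^2$ is always zero. By [18], a polynomial time algorithm for $c_2^{(q)}$ at even one value of $q$ would imply $\mathrm{NP}=\mathrm{RP}$.

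## 3. Gadgets with three terminals

### 3.1 Links

**Definition 3.1.1.** A *gadget* is a graph with three ordered terminals $(o;x,y)$. Its *kernel* $K(x,y)$ is the product of $Q(z-w)^r$ over its edges $zw$, integrated over the non-terminal vertices, with $o=0$.

By translation invariance, a gadget whose terminals are placed at $(o';x',y')$ contributes the factor $K(x'-o',y'-o')$.

The simplest gadget is one vertex $z$ joined to all three terminals. We call it a *link* between $x$ and $y$, and write $D(x,y)$ for its kernel. Using (1) and counting the degree in $z$, we find
$$D(x,y)=\int_z Q(z)^rQ(z-x)^rQ(z-y)^r=\int_zQ(z)^r\langle z,x\rangle^r\langle z,y\rangle^r. \tag{4}$$
Thus $D$ is homogeneous of degree $r$ in each argument. The symmetry of the gadget gives $D(x,y)=D(y,x)=D(-x,y-x)$.

**Lemma 3.1.2.** *The following identities hold.*

(i) $\displaystyle D(x,y)=\sum_{0\le2l\le r}\binom{2l}{l}Q(x)^lQ(y)^l\langle x,y\rangle^{r-2l}$.

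(ii) $Q(y)^rD(x,y)=Q(y)^r\langle x,y\rangle^r$, *and* $\displaystyle\int_yD(x,y)Q(y)^rD(y,z)=D(x,z)$.

(iii) *For $0\le2i\le r$,*
$$\int_yD(x,y)\langle x,y\rangle^{2i}Q(y)^{r-i}D(y,z)=\binom{2i}{i}Q(x)^iD(x,z).$$

(iv) $\displaystyle\int_y b(y)^rQ(y)^r\langle y,z\rangle^r=b(z)^r$, *and likewise with $c$ in place of $b$.*

*Proof.* Both sides of (i) are polynomials of degree $r$ in each of $x$ and $y$, so we may compare them at generic vectors over $\overline{\mathbb F}_p$. By (2) and (4), both sides are invariant under isometries of $Q$. By Witt's theorem we may therefore assume that $x$ and $y$ lie in the plane $b=c=0$.

Put $\alpha=d(x)a(y)$ and $\beta=a(x)d(y)$. Then $\alpha+\beta=\langle x,y\rangle$ and $\alpha\beta=Q(x)Q(y)$. In (4), the factor $Q(z)^r$ must supply $(b(z)c(z))^r$, so
$$D(x,y)=\sum_k\binom rk^2\alpha^k\beta^{r-k}=(\alpha-\beta)^r.$$
This proves (i) for $p=2$. For odd $p$, expand $(\langle x,y\rangle^2-4Q(x)Q(y))^{r/2}$ and use $(-4)^l\binom{r/2}{l}\equiv\binom{2l}{l}$.

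Part (ii) follows from (i), (1) and (4).

For (iii), multiply (i) by $\langle x,y\rangle^{2i}Q(y)^{r-i}$. The terms with $l>i$ are divisible by $Q(y)^p$, and those with $l<i$ are divisible by $\langle x,y\rangle^p$. What remains is $\binom{2i}{i}Q(x)^iQ(y)^r\langle x,y\rangle^r$, and (ii) applies.

For (iv), we have $b(y)^rQ(y)^r=(a(y)b(y)d(y))^r$. The coefficient of $c(y)^r$ in $\langle y,z\rangle^r$ is $b(z)^r$. ∎

### 3.2 Profiles

**Definition 3.2.1.** A gadget has *profile* $\mathbf a=(a_0,\dots,a_r)$ at $p$ if its kernel is
$$D(x,y)\sum_{k=0}^r a_kQ(x)^{r-k}Q(y)^k.$$

We write $\mathbf 1=(1,\dots,1)$, and we multiply profiles entry by entry. Define a linear operator $U$ on $\mathbb F_p^{\,p}$ by
$$(U\mathbf a)_j=\sum_{k\le j}\binom jk^2a_k.$$
This operator is lower unitriangular of size $p$, so $U^p=1$.

To join gadgets *in series*, we place them at $(o;x,y)$ and $(o;y,z)$, and regard the result as a gadget with terminals $(o;x,z)$.

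**Proposition 3.2.2.** *There are constructions on gadgets, independent of $p$, with the following effects.*

(i) *There is a gadget with profile $\mathbf 1$ at every prime.*

(ii) *Gadgets with profiles $\mathbf a$ and $\mathbf b$, joined in series, give a gadget with profile $\mathbf{ab}$.*

(iii) *A gadget with profile $\mathbf a$ gives a gadget with profile $U\mathbf a$.*

*Proof.* (i) Add the edge $xy$ to a link between $x$ and $y$. We have
$$\langle -x,y-x\rangle=Q(x)-Q(y)+Q(y-x).$$
Applying Lemma 3.1.2(ii) to $D(-x,y-x)$, we see that the new kernel is
$$Q(x-y)^r\big(Q(x)-Q(y)\big)^r=Q(x-y)^r\sum_kQ(x)^{r-k}Q(y)^k.$$
Join two copies in series. We must evaluate
$$J_m=\int_yQ(x-y)^rQ(y-z)^rQ(y)^m.$$
We have $J_r=D(x,z)$, and $J_m=0$ for $m>r$. If $m<r$, translate $y$ by $x$. The first factor becomes $Q(y)^r$, and by (1) the other two then have total degree at most $r+m<2r$ in $y$. So $J_m=0$ in this case too. The resulting kernel is $D(x,z)\sum_kQ(x)^{r-k}Q(z)^k$.

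(ii) By degree, $\int_yD(x,y)Q(y)^mD(y,z)$ vanishes unless $m=r$. Now use Lemma 3.1.2(ii).

(iii) Place the given gadget at $(x;o,y)$ instead of $(o;x,y)$. It then contributes
$$D(x,y)\sum_ka_kQ(x)^{r-k}Q(x-y)^k.$$
Follow it with the gadget of (i), placed at $(o;y,z)$. The term $Q(y)^{r-j}Q(z)^j$ of the latter selects the part of $Q(x-y)^k$ of degree $2j$ in $y$. That part is
$$\sum_i\frac{k!}{(k-j-i)!\,(j-i)!\,(2i)!}\,Q(x)^{k-j-i}Q(y)^{j-i}\langle x,y\rangle^{2i}.$$
By Lemma 3.1.2(iii), the new gadget has a profile, whose $j$-th entry is
$$\sum_ka_k\sum_i\frac{k!}{(k-j-i)!\,(j-i)!\,i!^2}=\sum_k\binom kj^2a_k.$$
Exchanging the last two terminals of a gadget reverses its profile. Do this both before and after the construction above. Since $\binom{r-k}{r-j}\equiv\pm\binom jk\pmod p$, the result has profile $U\mathbf a$. ∎

### 3.3 The switch

**Lemma 3.3.1.** *Let $\mathcal R\subseteq\mathbb F_p^{\,p}$ contain $\mathbf 1$, and be closed under products and under $U$. Then $\mathcal R$ contains every vector $\mathbf a$ with $a_0=1$.*

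*Proof.* Let $A_k$ be the set of initial segments $(a_0,\dots,a_k)$ of members of $\mathcal R$ with $a_0=1$. It is closed under products and under $U^{\pm1}$. We show by induction on $k\le r$ that it contains every segment with $a_0=1$.

For $k=1$, use $(U^m\mathbf 1)_1=1+m$. Now let $k\ge2$, so that $p$ is odd. By induction the entries $a_1,\dots,a_{k-1}$ can be prescribed. It suffices to show that the last entry of any member of $A_k$ can be changed arbitrarily. We write $\delta_0,\dots,\delta_k$ for the standard basis, and note that $U\delta_0=\mathbf 1$ and $U\delta_k=\delta_k$.

*Case 1: some member of $A_k$ has $a_k=0$ and no other zero entry.*

Its $r$-th power is $\mathbf 1-\delta_k$. Applying $U^{-1}$, squaring and applying $U$ gives in turn
$$\delta_0-\delta_k,\qquad \delta_0+\delta_k,\qquad \mathbf d=(1,\dots,1,2).$$
Multiplication by $\mathbf d$ has finite order, so $U^{-1}\mathbf dU\mathbf d^{-1}$ preserves $A_k$. This operator fixes all entries but the last, to which it adds
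$$\lambda(\mathbf a)=(U\mathbf a)_k-a_k.$$
The value $\lambda(\mathbf a)$ does not depend on $a_k$. So the last entry can be changed arbitrarily whenever $\lambda(\mathbf a)\ne0$.

For any $\mathbf a\in A_k$, the last entry of $(U-1)^k\mathbf a$ is $(k!)^2\ne0$. Hence $\lambda(U^m\mathbf a)\neq0$ for some $m$. We may apply $U^m$, change the last entry, and apply $U^{-m}$.

*Case 2: there is no such member.*

Let $T$ be the group of members of $A_k$ with no zero entry. Its order is prime to $p$, and it realizes every choice of nonzero $d_1,\dots,d_{k-1}$. Consider the characters $\chi_j(\mathbf d)=d_j/d_{j-1}$ of $T$, for $1\le j\le k$. The first $k-1$ of them are distinct. If $k=2$, then $\chi_1\ne\chi_2$ as well, because $U\mathbf 1=(1,2,6)$ lies in $T$. Thus the only possible coincidence is $\chi_i=\chi_k$ for one $i<k$, with $k\ge3$.

Let $N$ be the unitriangular group generated by the matrices $\mathbf dU\mathbf d^{-1}$ with $\mathbf d\in T$. It preserves $A_k$. Let $E_j$ be the matrix unit in position $(j,j-1)$. The subdiagonal parts of the elements of $N$ form a vector space, which contains $\sum_j\chi_j(\mathbf d)j^2E_j$ for every $\mathbf d\in T$. By orthogonality of characters, it contains
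$$Z_j=\sum_{l:\ \chi_l=\chi_j}l^2E_l\qquad(1\le j\le k).$$
Taking an iterated commutator in $N$, we obtain the element
$$1+[\cdots[[Z_1,Z_2],Z_3],\dots,Z_k]=1+\varepsilon E,$$
where $E$ is the matrix unit in position $(k,0)$.

We claim that $\varepsilon\ne0$. A nonzero term in the expansion chooses a summand $E_{\pi(j)}$ from each $Z_j$, in such a way that $\pi$ is a permutation and each set $\{\pi(1),\dots,\pi(j)\}$ is an interval. The identity permutation contributes $\pm(k!)^2$. The only other candidate is the transposition $(i\ k)$, and it satisfies the interval condition only if $i=1$ and $k=3$. In that case
$$[[E_1,E_2],E_3]=[[E_3,E_2],E_1]=E,$$
so $\varepsilon=2(3!)^2\ne0$. The claim follows. Since $a_0=1$, powers of $1+\varepsilon E$ change the last entry arbitrarily. ∎

**Theorem 3.3.2.** *For every finite set $P$ of primes there is a gadget whose kernel, at each $p\in P$, is*
$$D(x,y)\big(Q(x)^r+Q(y)^r\big).$$

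*Proof.* Fix $p\in P$. Consider the gadgets built by Proposition 3.2.2 that have profile $\mathbf 1$ at every other prime in $P$. Let $\mathcal R$ be the set of their profiles at $p$. This set contains $\mathbf 1$ and is closed under products.

It is also closed under $U$. Indeed, we may apply construction (iii) $m$ times, where $m\equiv1\pmod p$ and $m$ is divisible by the other primes in $P$. By Lemma 3.3.1, $\mathcal R$ contains $(1,0,\dots,0,1)$.

Choose such a gadget for each $p\in P$, and join them all in series. ∎

We fix one such gadget and call it the *switch*. Its size depends only on $P$.

**Remark 3.3.3.** The gadgets built in this way have no edges between terminals, so gluing them creates no multiple edges. Each of their vertices is either a non-terminal vertex of degree $3$ or a neighbour of one. Both statements follow by induction from the constructions in Proposition 3.2.2.

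## 4. Proof of the main result

Throughout this section, $p$ is any prime in $P$. All links and switches have their first terminal at the origin $o$. To *ground* a vertex $x$ is to add the edge $ox$, which contributes the factor $Q(x)^r$.

### 4.1 Wires

**Definition 4.1.1.** Suppose that $x$ has a link to $w$, and let $y\ne x,o$ be a vertex outside the interior of that link. To insert a *wire* from $x$ to $y$, remove the link and introduce a new vertex $z$. Add a switch between $x$ and $z$, a link between $z$ and $w$, and the edge $zy$.

**Lemma 4.1.2.** *After integration over the new vertices, inserting a wire multiplies the original integrand by $Q(x)^r+Q(y)^r$.*

*Proof.* The factor $D(x,w)$ is replaced by
$$\int_zD(x,z)\big(Q(x)^r+Q(z)^r\big)Q(z-y)^rD(z,w).$$
The two factors $D$ have total degree $2r$ in $z$. In the first summand, $Q(z-y)^r$ must therefore contribute $Q(z)^r$. In the second, it must contribute $Q(y)^r$. Now apply Lemma 3.1.2(ii). ∎

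Thus a wire amounts to a sum over two choices, each of which grounds exactly one of its ends. The vertex $w$ still has a link after the insertion. We may therefore insert any number of wires with disjoint pairs of ends, and evaluate them in the reverse order.

### 4.2 Hexagons

**Definition 4.2.1.** A *hexagon* is a cycle $h_1h_2\cdots h_6$, together with a link between $h_2$ and $h_5$ and a link between $h_3$ and $h_6$. The vertices $h_1$ and $h_4$ will each have one link to an outside vertex.

A subset of the six vertices is *good* if it has three elements and contains an opposite pair $\{h_i,h_{i+3}\}$. It is *dead* if it does not have three elements, or if it consists of three consecutive vertices.

The only subsets that are neither good nor dead are the two alternating triples. We shall not need to evaluate them.

**Lemma 4.2.2.** *Suppose that $h_1$ is linked to $x$, that $h_4$ is linked to $y$, and that $S$ is the set of grounded vertices of the hexagon. The integral over the hexagon is $0$ if $S$ is dead, and is $D(x,y)$ if $S$ is good.*

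*Proof.* Each $h_i$ has degree $r$ in its link, and a further $2r$ if it is grounded. Expand the edge factor $Q(h_i-h_{i+1})^r$ by its degree $\alpha_i\in[0,2r]$ in $h_{i+1}$. A contributing term has total degree $4r$ in each vertex, so
$$\alpha_i=\begin{cases}\alpha_{i-1}+r&\text{if }h_i\in S,\\ \alpha_{i-1}-r&\text{if }h_i\notin S.\end{cases}$$
There is no solution when $S$ is dead.

If $S$ is good, it contains two adjacent vertices. This determines the solution uniquely. Up to rotation, $(\alpha_i/r)$ is $(0,1,2,1,2,1)$ or $(0,1,2,1,0,1)$.

The three edges with $\alpha_i\in\{0,2r\}$ contribute one factor $Q(h_j)^r$ for each $h_j\notin S$. All six vertices are now grounded. By (1) and Lemma 3.1.2(ii), each of the other three edges may be replaced by a link.

These three edges alternate around the cycle. The links therefore form one of the two paths
$$x,h_1,h_2,h_5,h_6,h_3,h_4,y\qquad\text{or}\qquad x,h_1,h_6,h_3,h_2,h_5,h_4,y.$$
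Lemma 3.1.2(ii) reduces either path to $D(x,y)$. ∎

### 4.3 Encoding a formula

We use three kinds of *node*. Each has some vertices that are permanently grounded, and some *ports*, at which wires will be attached. The remaining vertices are grounded only through the wires mentioned below.

(a) A *one-node* is a hexagon with $h_1,h_4$ grounded and with ports $h_2,h_3,h_5$. It is good if exactly one port is grounded, and dead otherwise.

(b) A *two-node* is a hexagon with $h_1$ grounded and with ports $h_2,h_4,h_5$. It is good if exactly two ports are grounded, and dead otherwise.

(c) A *copy node* consists of two hexagons $h$ and $h'$, with $h_2,h_2'$ grounded, and with wires from $h_4$ to $h_4'$ and from $h_6$ to $h_6'$. Its *positive* ports are $h_1,h_3'$, and its *negative* ports are $h_3,h_1'$.

**Lemma 4.3.1.** *There are exactly two ways of choosing the grounded vertices of a copy node so that neither hexagon is dead. In one, just the positive ports are grounded among the four ports. In the other, just the negative ports are. Both hexagons are good in both cases.*

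*Proof.* In either hexagon, the index sets available that are not dead are $\{1,2,4\}$, $\{2,3,6\}$ and $\{2,4,6\}$. If one hexagon has $\{2,4,6\}$, the wires confine the other to a subset of $\{1,2,3\}$, and so it is dead. The wires pair $\{1,2,4\}$ in one hexagon with $\{2,3,6\}$ in the other. ∎

We call the first of these states *true* and the second *false*.

**Proposition 4.3.2.** *From a formula $\varphi$ one can construct, in polynomial time, a marked graph $G$ with $I_p(G)\equiv\#\varphi\pmod p$ for all $p\in P$. Every vertex of $G$ of degree at least $6$ has a neighbour of degree $3$.*

*Proof.* Take one copy node for each occurrence of a variable. Take one one-node and one two-node for each clause.

Arrange all the hexagons in a row, and link $h_4$ of each to $h_1$ of the next. Add grounded vertices $u$ and $v$. Link $u$ to $h_1$ of the first hexagon, and $v$ to $h_4$ of the last. Add a vertex $n_0$ adjacent to $o,u,v$, and use it as the marking.

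Now insert the internal wires of the copy nodes, and the following further wires.

1. Order the copy nodes of each variable cyclically. Wire one negative port of each to one positive port of the next.
2. For each occurrence of a variable in a clause, wire the remaining positive port of its copy node to a port of the clause's two-node. Wire the remaining negative port to a port of the clause's one-node.

Every port is used exactly once. By Lemma 4.1.2, $I_p(G)$ is a sum over the ways of grounding one end of each wire. By Lemma 4.2.2, any term with a dead hexagon vanishes.

Consider a term with no dead hexagon. The wires in step 1 force all copy nodes of a variable to have the same state, which we take as the value of the variable. For a given clause, the grounded ports of the two-node correspond to its false entries. The grounded ports of the one-node correspond to its true entries. The terms with no dead hexagon are therefore in bijection with the solutions of $\varphi$, and every hexagon in such a term is good.

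By Lemma 4.2.2 and parts (ii) and (iv) of Lemma 3.1.2, each such term equals
$$\int_{u,v} b(u)^rQ(u)^rD(u,v)\,Q(v)^rc(v)^r=\int_v b(v)^rc(v)^rQ(v)^r=1.$$
This proves the congruence.

The graph has size linear in that of $\varphi$. The assertion about degrees follows from Remark 3.3.3, since every vertex outside the switches is a vertex of degree $3$ or is adjacent to one. ∎

### 4.4 Reducing the degrees

It remains to remove the vertices of large degree.

**Definition 4.4.1.** Let $G$ be marked by $n_0$ and $(o,u,v)$, and suppose that $o$ has degree $m\ge6$. The graph $G'$ is obtained by *splitting* $o$ as follows.

1. Replace $o$ by vertices $o_1,\dots,o_m$, with edges $o_io_j$ whenever $1\le|i-j|\le2$.
2. Attach the $m-1$ edges at $o$ other than $on_0$ to $o_1,\dots,o_{m-1}$, one to each.
3. Make $n_0$ adjacent to $o_1,u,o_2$ instead of $o,u,v$, and add the edge $o_mv$.

We mark $G'$ by $n_0$ and $(o_1,u,o_2)$.

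Each $o_i$ has degree at most $5$, the vertex $o_m$ has degree $3$, and all other degrees are unchanged.

**Lemma 4.4.2.** *We have $I_p(G')=I_p(G)$ for every prime $p$.*

*Proof.* Set $o_1=0$, and change variables to $y_i=o_{i+1}-o_i$ for $1\le i<m$. By (1), the factor $c(o_2)^r$ and the edges among the $o_i$ contribute
$$c(y_1)^r\prod_{i=1}^{m-1}Q(y_i)^r\prod_{i=1}^{m-2}\langle y_i,y_{i+1}\rangle^r.$$
This already has degree $4r$ in each of $y_1,\dots,y_{m-2}$. We may therefore set these variables to zero in all other factors. Doing so places $o_1,\dots,o_{m-1}$ at the origin, and places $o_m$ at $y=y_{m-1}$.

Integrating $y_1,\dots,y_{m-2}$ in turn by Lemma 3.1.2(iv) leaves $c(y)^rQ(y)^r$. The only other factor involving $y$ is $Q(y-v)^r$. By (1) and degree,
$$\int_yc(y)^rQ(y)^rQ(y-v)^r=\int_yc(y)^rQ(y)^r\langle y,v\rangle^r=c(v)^r.$$
We have recovered the integrand of $I_p(G)$. ∎

*Proof of Theorem 2.2.1.* Start with the graph of Proposition 4.3.2, and repeat the following step.

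Test whether the current graph is primitive. If it is not, Proposition 1.3.2(ii) shows that every $p\in P$ divides $\#\varphi$, and we report this. If it is primitive, then
$$c_2^{(p)}(G)=-I_p(G)=-\#\varphi\quad\text{in }\mathbb F_p\qquad(p\in P).$$
In particular, $I_p(G)$ does not depend on the marking. If the maximum degree is at most $5$, output $G$. Otherwise choose a vertex of degree at least $6$, choose a marking in which that vertex is $o$, and split it. By Lemma 4.4.2, the value of $I_p$ is preserved.

The required marking always exists. Initially every vertex of degree at least $6$ has a neighbour of degree $3$. Splitting preserves this property: the only vertex that can lose such a neighbour is $v$, and it gains $o_m$.

Each step removes one vertex of degree at least $6$, creates none, and leaves the other degrees unchanged. The procedure therefore takes polynomial time. ∎

**Remark 4.4.3.** The construction relies on an origin of unbounded degree, and splitting it produces vertices of degree $5$. We do not know whether Corollaries 2.2.2 and 2.2.3 remain true for primitive graphs of maximum degree $4$.
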